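\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{criterion}{Drift criterion}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lfull}{\mathcal{L}^N}
\newcommand{\Lzero}{\mathcal{L}_0}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\eps}{\varepsilon}

\title[Ergodicity of random walks with asymmetric interaction]
{A short proof of ergodicity for random walks with asymmetric interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andreis, Asselah and Dai Pra showed that $N$ reflected random walks with bias
$\delta$, each pulled back with strength $\lambda$ by the walks below it, are
exponentially ergodic when $\lambda>12\delta+8\delta^2$. We give a one-page
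proof with a Lyapunov function that is a sum over pairs of particles. It needs
only $\lambda>\frac{N}{N-1}(2\delta+\delta^2)$. In particular
$\lambda>4\delta+2\delta^2$ suffices for every $N\geq2$, and this is the best
condition that does not depend on $N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the \emph{small jump model} of Andreis, Asselah and Dai Pra
\cite{AAD}, in which random walks that would separately wander off to infinity
are held near the origin by their interaction. The state is a vector
$X^N=(X^N_1,\dots,X^N_N)$ of positions in $\N=\{0,1,2,\dots\}$. Given
$\delta\geq0$ and $\lambda>0$, particle $i$ moves to
\begin{equation}\label{model}
\begin{array}{ll}
X^N_i+1 &\text{ at rate } 1+\delta,\\[2pt]
X^N_i-1 &\text{ at rate } \ind(X^N_i>0)+\frac{\lambda}{N}\sum_{k=1}^N\ind(X^N_k<X^N_i).
\end{array}
\end{equation}
The difficulty comes from \emph{piles}, that is, groups of particles sharing a
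site. Members of a pile exert no pull on each other. When all the particles
form one pile, the interaction vanishes however large $\lambda$ is.

The main theorem of \cite{AAD}, its Theorem~1, gives exponential ergodicity
for $N\geq2$ and $\lambda>12\delta+8\delta^2$. (We use the numbering of the
arXiv version.) We prove it under a weaker hypothesis.

\begin{theorem}\label{thm:main}
Let $N\geq2$, $\delta\geq0$ and
\begin{equation}\label{condition}
\lambda>\frac{N}{N-1}\,(2\delta+\delta^2).
\end{equation}
Then the process \eqref{model} has a unique stationary distribution $\pi^N$,
and there are $B_N<\infty$, $\rho_N<1$ and $z>1$ such that, for all
$x\in\N^N$ and $t>0$,
\[
\big\|P^N_x(X^N(t)\in\cdot\,)-\pi^N\big\|_{TV}\leq C_N(x)\,\rho_N^t,
\qquad C_N(x):=B_N\,z^{\max_i x_i}.
\]
In particular, this holds for every $N\geq2$ when $\lambda>4\delta+2\delta^2$,
and hence when $\lambda>12\delta+8\delta^2$.
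\end{theorem}

In \cite{AAD} the prefactor $C_N(x)$ is called bounded. This has to mean
bounded on bounded sets, as it is here. Indeed the jumps have size one and
bounded rates, so at any fixed time the distance to $\pi^N$ tends to its
maximal value as $\max_i x_i\to\infty$.

The only earlier proof we know is the one in \cite[Section~3]{AAD}. It applies
the drift criterion of Meyn and Tweedie \cite{MT} to the product of
$\frac1N\sum_ie^{\alpha x_i}$ and an exponential of the height of the tallest
pile. It then needs a carr\'e du champ estimate, the FKG inequality, separate
treatments of the configurations with and without a pile of more than $N/2$
particles, and an expansion in small parameters. We apply the same criterion to
\begin{equation}\label{lyapunov}
V(x)=\sum_{i<j}\big(z^{x_i\vee x_j}+c\,z^{x_i\wedge x_j}\big),\qquad z,c>1.
\end{equation}
None of those steps is then needed, and the drift is computed on a single pair.
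If the two particles share a site, a step to the right moves their maximum,
while a step to the left moves their minimum, which weighs $c$ times more. So
such a pair has negative drift without any interaction. If they are on
different sites, they interact, and that interaction pays for their positive
drift.

Two ideas are taken from \cite{AAD}: an exponential Lyapunov function that
rewards the break-up of piles, and an extra weight on the lowest particle. The
latter appears in a linear function used to prove transience
\cite[Section~5.2]{AAD}, which for $N=2$ is the linear analogue of
\eqref{lyapunov}. What we add is the sum over pairs, which reduces $N$
particles to two.

Related models are often studied through explicit product-form laws for the
gaps. This is the case for rank-based diffusions \cite{JM,PP}, and for lattice
systems whose gaps form a Jackson network, because of an exclusion rule
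\cite{MMPW} or a modified rule at ties \cite{BBL}. For \eqref{model}, the
corresponding argument in \cite[Section~6]{AAD} covers only $N=2$.

Section~\ref{sec:model} fixes the notation and states the drift criterion,
which is the only outside result used in the proof. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}. Section~\ref{sec:critical} discusses
sharpness and two by-products.

\section{The model and the drift criterion}\label{sec:model}

Let $e_1,\dots,e_N$ be the unit vectors and put
$\nabla_i^{\pm}f(x)=f(x\pm e_i)-f(x)$. The generator of \eqref{model} is
$\Lfull=\Lzero+\Lone$, where the \textbf{intrinsic dynamics} and the
\textbf{interaction} are given by
\[
\Lzero f=\sum_{i=1}^N\big[(1+\delta)\nabla_i^+f+\ind(x_i>0)\nabla_i^-f\big],
\qquad
\Lone f=\frac{\lambda}{N}\sum_{i,k=1}^N\ind(x_k<x_i)\nabla_i^-f .
\]
The total jump rate is at most $N(2+\delta+\lambda)$. The chain is irreducible,
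since $\Lzero$ allows every nearest-neighbour step within $\N^N$.

\begin{criterion}[{Meyn and Tweedie \cite[Theorem~6.1]{MT}}]
Consider an irreducible continuous-time Markov chain on a countable set, with
bounded total jump rate and generator $\mathcal{L}$. Suppose that $V\geq0$ has
finite sublevel sets and that $\mathcal{L}V\leq-\gamma V+H$ for some $\gamma>0$
and $H<\infty$. Then the chain has a unique stationary distribution $\pi$, the
function $V$ is $\pi$-integrable, and there are $B<\infty$ and $\rho<1$ with
\[
\|P_x(X(t)\in\cdot\,)-\pi\|_{TV}\leq B\,(1+V(x))\,\rho^t
\quad\text{for all $x$ and all $t\geq0$.}
\]
\end{criterion}

The general statement in \cite{MT} asks that compact sets be petite for a
skeleton chain. This is automatic in the countable irreducible case, where all
transition probabilities at positive times are positive.

\section{Exponential ergodicity: proof of Theorem~\ref{thm:main}}\label{sec:proof}

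Condition \eqref{condition} says that $(1+\delta)^2<1+\lambda\frac{N-1}{N}$. We
can therefore fix $c>1$, and then $z>1$, such that
\begin{equation}\label{parameters}
c^2-1\leq\lambda\,\frac{N-1}{N}
\qquad\text{and}\qquad
\eps:=c-(1+\delta)z>0 .
\end{equation}
Write $h_{ij}(x)=z^{x_i\vee x_j}+c\,z^{x_i\wedge x_j}$, so that
$V=\sum_{i<j}h_{ij}$ and
\begin{equation}\label{compare}
z^{x_i\vee x_j}\leq h_{ij}(x)\leq(1+c)\,z^{x_i\vee x_j}.
\end{equation}
Put $\theta=1-1/z$. A step to the right from $u$ raises $z^u$ by
$\theta z\cdot z^u$, and a step to the left lowers it by $\theta z^u$.

\medskip
\emph{Step 1: the interaction.}
Particle $i$ belongs to $N-1$ pairs. When it steps to the left, in each of
these pairs either the maximum or the minimum goes from $x_i$ to $x_i-1$, and
the other is unchanged. As $c>1$, this gives
$\nabla_i^-V\leq-(N-1)\theta z^{x_i}$. Hence, by \eqref{parameters},
\begin{equation}\label{interaction}
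\Lone V\leq-\theta\lambda\,\frac{N-1}{N}\sum_{i,k}\ind(x_k<x_i)\,z^{x_i}
\leq-\theta(c^2-1)\sum_{i<j}\ind(x_i\neq x_j)\,z^{x_i\vee x_j}.
\end{equation}

\medskip
\emph{Step 2: the intrinsic dynamics.}
Fix $i<j$. We compute $\Lzero h_{ij}$ as if steps from $0$ to $-1$ were
allowed. Such a step would lower $h_{ij}$ by $c\theta$, so suppressing it for
the two particles adds at most $2c\theta$.

If $x_i=x_j$, both steps to the right move the maximum and both steps to the
left move the minimum. Thus
\[
\Lzero h_{ij}\leq 2\theta\big((1+\delta)z-c\big)z^{x_i}+2c\theta
=-2\theta\eps\,z^{x_i\vee x_j}+2c\theta .
\]
If $x_i\neq x_j$, one step cannot reverse the order of the two particles, so
the maximum and the minimum each move as a single walk. Thus
\[
\Lzero h_{ij}\leq\theta\big((1+\delta)z-1\big)h_{ij}+2c\theta
\leq\theta\,(c-1-\eps)(1+c)\,z^{x_i\vee x_j}+2c\theta ,
\]
by \eqref{compare} and $c-1-\eps=(1+\delta)z-1>0$. Since $1+c>2$, in both cases
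\begin{equation}\label{intrinsic}
\Lzero h_{ij}\leq\theta\big[(c^2-1)\ind(x_i\neq x_j)-2\eps\big]z^{x_i\vee x_j}+2c\theta .
\end{equation}

\medskip
\emph{Step 3: conclusion.}
Sum \eqref{intrinsic} over $i<j$ and add \eqref{interaction}. The terms with
$c^2-1$ cancel, leaving
\begin{equation}\label{drift}
\Lfull V\leq-2\theta\eps\sum_{i<j}z^{x_i\vee x_j}+c\theta N(N-1)
\leq-\frac{2\theta\eps}{1+c}\,V+c\theta N(N-1).
\end{equation}
By \eqref{compare},
$z^{\max_ix_i}\leq V(x)\leq(1+c)\binom N2z^{\max_ix_i}$. So $V$ has finite
sublevel sets, and the drift criterion gives the theorem, with a prefactor of
the stated form. The last sentence of the theorem follows from
$N/(N-1)\leq2$. \qed

\section{Remarks on the critical value and the stationary measure}\label{sec:critical}

\subsection{Sharpness}
For $N=2$, condition \eqref{condition} reads $\lambda>4\delta+2\delta^2$, which
is necessary for exponential ergodicity by \cite[Section~6.2]{AAD}. So
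$4\delta+2\delta^2$ is the smallest threshold valid for all $N\geq2$ at once.
For general $N$, \cite[Theorem~2]{AAD} implies transience when
$\lambda<\frac{N}{N-1}2\delta$. The critical interaction strength
$\lambda^*_N(\delta)$ therefore satisfies
\[
\frac{N}{N-1}\,2\delta\leq\lambda^*_N(\delta)\leq\frac{N}{N-1}\,(2\delta+\delta^2),
\]
which determines it to first order as $\delta\downarrow0$, uniformly in $N$. We
do not determine its exact value for $N\geq3$, which is the subject of
\cite[Conjecture~1.1]{AAD}.

\subsection{Tightness}
If $\lambda>4\delta+2\delta^2$, the choice $c=\sqrt{1+\lambda/2}$, with any
$z\in(1,c/(1+\delta))$, satisfies \eqref{parameters} for every $N\geq2$. Since
$V$ is $\pi^N$-integrable and the rates are bounded, $\pi^N(\Lfull V)=0$. By
uniqueness, $\pi^N$ is exchangeable. Integrating the first inequality in
\eqref{drift} then gives
\[
\sup_{N\geq2}\ \sum_{x\in\N^N}z^{x_1}\,\pi^N(x)\leq\frac{c}{c-(1+\delta)z}.
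\]
Thus the stationary one-particle marginals have exponential tails, uniformly in
$N$.

\subsection{Longer jumps}
In the wider class of \cite[Section~2]{AAD}, a pair with $x_k<x_i$ interacts at
rate $\frac{\lambda}{N}\phi(x_i,x_k)$, with $\phi\leq1$, and particle $i$ then
moves left by at least one site, staying in $\N$. Since $V$ is increasing in
each coordinate, longer jumps only improve Step~1. If $\phi\geq\phi_0>0$, the
same proof gives exponential ergodicity whenever \eqref{condition} holds with
$\lambda\phi_0$ in place of $\lambda$.

\end{document}
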